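\documentclass{amsart}

\usepackage{amscd,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\RR}{\mathrm{R}}
\DeclareMathOperator*{\colim}{colim}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\LL{\mathbb L}
\def\M{\mathbb M}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\km{\mathfrak{m}}
\def\oY{\overline{Y}}

\begin{document}

\title{Root extractions and \'etale cohomology over Stein compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem comparing the \'etale cohomology of a scheme of finite type over a Stein compactum with the cohomology of its analytification. It rests on an elementary fact: a cohomology class of positive degree with $\Z/m$ coefficients on a Stein compactum dies after finitely many extractions of $m$-th roots.
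\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Artin's theorem and its Stein analogue}

M.~Artin showed in \cite[XVI, Th\'eor\`eme 4.1]{SGA4} that the cohomology of a constructible \'etale sheaf on a complex algebraic variety can be computed in the classical topology. In 2023, Benoist extended this result to varieties defined by equations with holomorphic coefficients. These coefficients live near a compact set that is \textit{Stein}, meaning that it has arbitrarily small Stein open neighborhoods.

\begin{thm}[Theorem \ref{main}]
\label{th1}
Let $K$ be a Stein compact subset of a Stein space~$S$, and let $\LL$ be a torsion abelian \'etale sheaf on a scheme $X$ of finite type over $\cO(S)$. If $\LL$ is constructible, or if $X$ is proper over $\cO(S)$, then the natural map
$$\colim_{U}H^k_{\et}(X_{\cO(U)},\LL_{\cO(U)})\to\colim_{U}H^k((X_{\cO(U)})^{\an},\LL^{\an}),$$
where $U$ ranges over the Stein open neighborhoods of $K$, is bijective for all $k\geq 0$.
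\end{thm}

This is the main result of \cite{Ben25}. It is used there to compute the cohomological dimension of fields of meromorphic functions, and to bound the number of squares in the real-analytic Hilbert's 17th problem. Our purpose is to give a simpler proof, in the full generality of \cite[Theorems 0.5 and 5.1]{Ben25}.

\subsection{Earlier work}

The proof in \cite{Ben25} has four parts.
\begin{enumerate}[(a)]
\item A relative comparison theorem for possibly nonproper morphisms is derived from resolution of singularities, N\'eron--Popescu desingularization, and the finiteness and purity theorems for excellent schemes \cite[Theorem 3.9]{Ben25}.
\item Cohomology classes are made unramified on finite coverings, using (a), a theorem of Bhatt \cite{Bhatt} and the Galois theory of meromorphic functions \cite[Proposition 4.3]{Ben25}.
\item Unramified classes are killed on finite coverings, by a reduction to manifolds, an approximation of coverings inside Runge tubular neighborhoods, and Grauert's bump method \cite[Proposition 2.4]{Ben25}.
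\item These results are assembled by means of the qfh topology, hypercoverings and relative GAGA.
\end{enumerate}

Benoist \cite{Ben26} has since removed the compactness hypothesis for constructible sheaves on proper schemes of finite presentation over a finite-dimensional Stein space. That proof uses Oka manifolds with the homotopy type of Moore spaces, Bhatt's theorem and cohomological descent. Aoki \cite[Theorem D]{Aoki} has obtained a comparison theorem with constant coefficients for spectra of Banach algebras. Neither statement covers nonproper schemes, which the applications to meromorphic functions require.

\subsection{Extracting roots}

We replace part (c) with the following statement, which we have not seen in the literature.

\begin{thm}[Theorem \ref{kill}]
\label{th2}
Let $K$ be a Stein compact set and fix $k,m\geq 1$. Every class in $H^k(K,\Z/m)$ vanishes at the top of a finite tower of coverings of the form $\{t^m=g\}$, each $g$ being holomorphic near the previous level of the tower.
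\end{thm}

As in \cite{Ben25}, the Mayer--Vietoris sequence serves to lower the degree of a class. The new point is to continue this induction down to degree $0$, where every class lifts to $\Z$. The only degree $1$ classes that remain to be killed are then integral. They come from invertible functions, and one root extraction disposes of each of them. Moreover, the bumps can be replaced by repeated cuts of $K$ into two pieces, for which singularities are harmless.

\subsection{Proof of the comparison theorem}

A diagram chase (Proposition \ref{criterion}) takes the place of (d). It reduces Theorem \ref{th1} to showing that a topological class with constant coefficients comes from \'etale cohomology after pull-back by some \textit{proper} surjective morphism. Together with Theorem \ref{th2}, this settles the proper case. Since the coverings need not be finite, we are free to resolve singularities in the nonproper case. Ramification along a normal crossings divisor is then removed by extracting roots of its equations (Proposition \ref{extend}). This replaces (b), and leaves nothing of (a) but its easy proper case.

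Apart from basic facts on coherent and \'etale sheaves, we use Cartan's Theorems A and B, the excellence of $\cO(K)$ for $K$ semianalytic, resolution of singularities, the base change and finiteness theorems for proper morphisms, and Artin's theorem for proper complex varieties. The original proof relies on these too. No result of \cite{Ben25}, \cite{Ben26} or \cite{Aoki} is used.

Several ideas are borrowed. The plan of killing classes on ramified coverings, the induction on the degree, and the use of a filtration to remove ramification step by step come from \cite{Ben25}, as do the argument for Lemma \ref{proper} and the flat descent in Lemma \ref{reduction}. Cutting into halves goes back to Cousin and Cartan, and the proof of Lemma \ref{OkaWeil} is Oka's. The description of integral degree $1$ classes by units is familiar from the Arens--Royden theorem, and its relation to root extraction is known for rings of continuous functions (see \cite{BDKK}). Proposition \ref{criterion} is a variant of the effaceability arguments of \cite[XII, \S 6]{SGA4} and \cite{Gabber}, and Lemma \ref{Kummer} is a form of Abhyankar's lemma.

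\subsection{Structure of the article}

Section \ref{secroots} is purely analytic and proves Theorem~\ref{th2}. The comparison criterion is established in Section \ref{seccrit}, and ramification is handled in Section \ref{secram}. We put the pieces together in Section \ref{seccomp}.

\section{Killing cohomology classes by extracting roots}
\label{secroots}

After fixing conventions in \S\ref{parconv} and proving two lemmas on polyhedra in \S\ref{parpoly}, we establish Theorem \ref{th2} in \S\ref{parrad}.

\subsection{Stein compacta}
\label{parconv}

Complex spaces may be nonreduced, and the cohomology of a topological space is always sheaf cohomology. For a compact subset $P$ of a Hausdorff complex space, $H^k(P,\cF)$ is the colimit of the $H^k(W,\cF)$ over the open neighborhoods $W$ of $P$, and it commutes with filtered colimits in $\cF$ (see \cite[II, \S\S 4.11--4.12]{Godement}).

By a \textit{Stein compactum} $K$, we mean a Stein compact subset of a complex space that we allow ourselves to shrink around $K$. The letter $U$ denotes a small enough Stein open neighborhood of $K$, and $\cO(K):=\colim_U\cO(U)$. Cartan's Theorems A and B (see \cite{GR}) pass to the limit: a coherent sheaf $\cF$ defined near $K$ is generated along $K$ by finitely many sections, and $H^k(K,\cF)=0$ for $k>0$. Applying this vanishing to a sheaf of relations gives:
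\begin{equation}
\label{gen}
\text{if $a_1,\dots,a_r\in\cF(K)$ generate $\cF$ along $K$, they generate $\cF(K)$ over $\cO(K)$.}
\end{equation}

For a subset $W$ of a complex space, we let $\delta:H^0(W,\cO^*)\to H^1(W,\Z)$ be the boundary map of the exponential sequence $0\to\Z\to\cO\to\cO^*\to 0$.

\subsection{Polyhedra}
\label{parpoly}

A \textit{polyhedron} in a Stein compactum $K$ is a subset of the form
$$P=\{x\in K\mid |f_1(x)|\leq 1,\dots,|f_r(x)|\leq 1\},$$
with $r\geq 0$ and $f_i\in\cO(K)$. An intersection of two polyhedra is a polyhedron.

\begin{lem}[Oka--Weil]
\label{OkaWeil}
A polyhedron $P\subset K$ is Stein, and any $u\in\cO(P)$ is a uniform limit on $P$ of elements of $\cO(K)$.
\end{lem}

\begin{proof}
As $U$ and $\rho>1$ vary, the sets $W=\{x\in U\mid |f_i(x)|<\rho\text{ for all }i\}$ form a basis of neighborhoods of $P$. Let $\Delta\subset\C$ be the open disc of radius $\rho$. The graph of $(f_1,\dots,f_r)$ identifies $W$ with a closed subspace of $U\times\Delta^r$, so $W$ is Stein. Choose $W$ on which $u$ is defined. By Theorem B, $u$ extends to a holomorphic function $\sum_{\nu}a_\nu(x)w^{\nu}$ on $U\times\Delta^r$, with $a_\nu\in\cO(U)$. The partial sums of $\sum_\nu a_\nu f^\nu$ converge to $u$ uniformly on $P$.
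\end{proof}

Units $v_1,\dots,v_N\in\cO(K)^*$ cut a polyhedron $P$ into the $2^N$ polyhedra
$$\{x\in P\mid |v_1(x)^{e_1}|\leq 1,\dots,|v_N(x)^{e_N}|\leq 1\},\qquad e_i\in\{1,-1\}.$$
They cover $P$, and we call them the \textit{cells}.

\begin{lem}
\label{cut}
Given an open covering of a polyhedron $P\subset K$, one can choose $v_1,\dots,v_N$ so that each nonempty cell lies in a member of the covering.
\end{lem}

\begin{proof}
Fix a metric $d$ on $P$ and $\eta>0$ such that every nonempty subset of diameter~$\leq\eta$ lies in a member of the covering. If $x\neq y$ in $P$, there is $h\in\cO(K)$ with $h(x)=-1$ and $h(y)=1$, and the unit $v=e^h$ satisfies $|v(x)|<1<|v(y)|$. This condition is open in $(x,y)$. By compactness, finitely many units $v_1,\dots,v_N$ separate in this way all the pairs with $d(x,y)\geq\eta$. No cell contains such a pair.
\end{proof}

\subsection{Radical coverings}
\label{parrad}

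Fix $m\geq 1$. For $g\in\cO(K)$, the inverse image $K'$ of $K$ in the Stein space $\{(x,t)\in U\times\C\mid t^m=g(x)\}$ is a Stein compactum. A \textit{radical covering} is a finite composition of maps $K'\to K$ of this kind. The inverse image of a polyhedron by a radical covering is a polyhedron.

\begin{thm}
\label{kill}
Let $P$ be a polyhedron in a Stein compactum $K$, and let $\alpha\in H^k(P,\Z/m)$ with $k\geq 1$. There is a radical covering $p:K'\to K$ such that $\alpha$ pulls back to zero in $H^k(p^{-1}(P),\Z/m)$.
\end{thm}

\begin{proof}
\setcounter{Step}{0}
If the conclusion holds, we say that $\alpha$ \textit{can be killed}. It is enough to check this after pull-back by a radical covering. We argue by induction on $k$, for all $K$ and $P$ at once.

\begin{Step}
\label{s1}
The case where $k=1$ and $\alpha$ lifts to $H^1(P,\Z)$.
\end{Step}

By Lemma \ref{OkaWeil}, one has $H^1(P,\cO)=0$, so $\alpha$ is the reduction of $\delta(u)$ for some $u\in\cO(P)^*$. The same lemma provides $g\in\cO(K)$ with $|g-u|<|u|$ on $P$. Then $g/u$ has a logarithm near $P$, so $\delta(u)=\delta(g)$. On the inverse image of $P$ in the covering $\{t^m=g\}$, this class becomes $m\,\delta(t)$, which is zero modulo $m$.

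\begin{Step}
\label{s2}
The case where $P$ is the union of two polyhedra $P_+$ and $P_-$ on each of which $\alpha$ vanishes.
\end{Step}

By the Mayer--Vietoris sequence of this closed covering, $\alpha$ is the boundary of a class $\beta\in H^{k-1}(P_+\cap P_-,\Z/m)$. If $k\geq 2$, some radical covering of $K$ kills $\beta$ by induction, and it kills $\alpha$ by naturality of the boundary map. If $k=1$, then $\beta$ is a locally constant function with values in $\Z/m$. It lifts to a locally constant function with values in $\Z$. Hence $\alpha$ lifts to $H^1(P,\Z)$, and Step \ref{s1} applies.

\begin{Step}
The general case.
\end{Step}

As $k\geq 1$, the class $\alpha$ vanishes locally on $P$. By Lemma \ref{cut}, it vanishes on all the cells cut out by some units $v_1,\dots,v_N$. This property is preserved by radical coverings, and we show by induction on $N$ that it implies that $\alpha$ can be killed. If $N=0$, then $\alpha=0$. Otherwise, set $P_{\pm}:=\{x\in P\mid |v_N(x)^{\pm 1}|\leq 1\}$. The class $\alpha$ vanishes on the cells cut out in $P_\pm$ by $v_1,\dots,v_{N-1}$. We may therefore kill first $\alpha|_{P_+}$ and then $\alpha|_{P_-}$, and conclude by Step \ref{s2}.
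\end{proof}

\section{A comparison criterion}
\label{seccrit}

We set up the comparison maps in \S\ref{paran} and \S\ref{parlim}, and give a criterion for their bijectivity in \S\ref{parcrit}. Constructible sheaves are abelian, with finite stalks.

\subsection{Analytification}
\label{paran}

Let $U$ be a Stein space. The analytification of the spectrum of $\cO(U)[z_1,\dots,z_n]/(f_1,\dots,f_r)$ is the subspace of $U\times\C^n$ defined by the $f_i$. Gluing yields a functor $X\mapsto X^{\an}$ on $\cO(U)$-schemes of finite presentation. It turns open immersions, \'etale morphisms and proper morphisms into open embeddings, local biholomorphisms and separated proper maps \cite[S\"atze 1.1 and~3.1]{BinSch}. The points of $X^{\an}$ above $s\in U$ are the closed points of the fiber $X_s$, which is of finite type over $\C$. There results a morphism of topoi from $X^{\an}$ to $X_{\et}$. Its inverse image functor $\LL\mapsto\LL^{\an}$ satisfies $\LL^{\an}_x=\LL_x$ for $x\in X^{\an}$.

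\begin{lem}
\label{proper}
Let $\pi:Y\to X$ be a proper morphism of $\cO(U)$-schemes of finite presentation, and let $\M$ be a constructible sheaf on $Y$. Then $\RR\pi_*\M$ is bounded with constructible cohomology, its formation commutes with base change, and $(\RR\pi_*\M)^{\an}\to\RR\pi^{\an}_*\M^{\an}$ is an isomorphism.
\end{lem}

\begin{proof}
The first assertions are the base change and finiteness theorems for proper morphisms \cite[XII, \S 5 and XIV, 1.1]{SGA4}. By proper base change on both sides, the last morphism induces on the stalks at $x\in X^{\an}$ the maps $H^q_{\et}(Y_x,\M)\to H^q(Y_x^{\an},\M^{\an})$. They are bijective by Artin's theorem \cite[XVI, 4.1]{SGA4} for the proper $\C$-scheme $Y_x$.
\end{proof}

\subsection{Schemes over a Stein compactum}
\label{parlim}

In the rest of this section, $K$ is a Stein compactum whose ring $A:=\cO(K)$ is noetherian, and $X$ is an $A$-scheme of finite type. The scheme $X$ and any constructible sheaf $\LL$ on it come from an $\cO(U)$-scheme of finite presentation $X_U$ and a constructible sheaf $\LL_U$, which are unique up to shrinking $U$. Morphisms, their usual properties, and exact sequences descend in the same way (see \cite[\S 8]{EGA} and \cite[IX, \S 2]{SGA4}). Since \'etale cohomology commutes with such limits \cite[VII, 5.8]{SGA4}, we get comparison maps
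$$c^k(\LL):H^k_{\et}(X,\LL)\to H^k_{\an}(X,\LL):=\colim_U H^k(X_U^{\an},\LL_U^{\an}).$$
We call a class \textit{algebraic} if it is in the image of $c^k(\LL)$.

The same definition applies to a bounded complex with constructible cohomology on some $X_U$, which we simply call a \textit{complex on $X$}. The maps $c^k$ commute with pull-backs and with long exact sequences. By Lemma \ref{proper},
\begin{equation}
\label{push}
c^k(\M)\text{ identifies with }c^k(\RR\pi_*\M)\text{ if }\pi:Y\to X\text{ is proper.}
\end{equation}

Let $K_X$ be the inverse image of $K$ in $X_U^{\an}$. When $X$ is proper over $A$, the set $K_X$ is compact and the $X_U^{\an}$ form a basis of neighborhoods of it. In that case, $H^k_{\an}(X,\LL)=H^k(K_X,\LL^{\an})$.

\begin{lem}
\label{basic}
\begin{enumerate}[(i)]
\item The map $c^0(\LL)$ is injective for all constructible sheaves $\LL$ on $X$.
\item If $X=\Spec(B)$ is finite over $A$, then $K_X$ is a Stein compactum and $\cO(K_X)=B$.
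\item The local rings of $X$ and $X_U^{\an}$ at a point $x\in K_X$ have the same completion.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An element of the kernel comes from a section of some $\LL_U$ whose support $\Sigma\subset X_U$ contains no point of $X_U^{\an}$. Since $\Sigma$ is closed, it misses the fibers of $X_U$ above the points of $U$. Since $\Sigma$ is constructible, Chevalley's theorem shows that its image in $\Spec(\cO(U))$ is a finite union of sets $\{f_1=\dots=f_r=0,\ g\neq 0\}$. For each of these sets, $g$ vanishes at the common zeros of the $f_i$ in $U$. By R\"uckert's Nullstellensatz, the compactness of $K$ and \eqref{gen}, a power of $g$ lies in $(f_1,\dots,f_r)A$. So the inverse image of $\Sigma$ in $X$ is empty.

(ii) The spaces $X_U^{\an}$ are closed in $U\times\C^n$, hence Stein. Write $B$ as a quotient of $B_0=A[z_1,\dots,z_n]/(Q_1(z_1),\dots,Q_n(z_n))$, with $Q_i$ monic. If $B=B_0$, Weierstrass division shows that the direct image on $U$ of the structure sheaf of $X_U^{\an}$ is free on the monomials $z^{\nu}$ with $\nu_i<\deg(Q_i)$, so $\cO(K_X)=B$. The general case follows from Theorem B and \eqref{gen} on $K_{\Spec(B_0)}$.

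(iii) Let $s\in K$ be the image of $x$, with maximal ideal $\km\subset A$. By Theorem A, $\km$ generates the ideal sheaf of $s$ along $K$. By Theorem B and \eqref{gen}, it follows that $A/\km^l=\cO_{U,s}/\km^l\cO_{U,s}$ for all $l$. We may assume that $X=\Spec(A[z_1,\dots,z_n]/I)$ and that $x=(s,0)$. Both completions are then $\widehat{\cO}_{U,s}[[z_1,\dots,z_n]]/(I)$.
\end{proof}

\subsection{Descent of algebraicity}
\label{parcrit}

Here is the formal part of the argument.

\begin{prop}
\label{criterion}
Suppose that $X$ has the following property.
\begin{enumerate}
\item[$(*)$] For every finite morphism $Z\to X$ and every $\alpha\in H^k_{\an}(Z,\Z/m)$, with $k\geq 0$ and $m\geq 1$, there is a proper surjective morphism $Y\to Z$ such that $\alpha|_Y$ is algebraic.
\end{enumerate}
Then the maps $c^k$ are bijective for all constructible sheaves and all complexes on $X$.
\end{prop}

\begin{proof}
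We prove the following assertion by induction on $k\geq 0$.
\begin{enumerate}
\item[$(\mathrm{H}_k)$] For all constructible sheaves on $X$, the map $c^i$ is bijective if $i<k$ and injective if $i=k$.
\end{enumerate}
By truncation and the five lemma, $(\mathrm{H}_k)$ implies the same assertion for complexes with no cohomology sheaves in negative degrees. So this will prove the proposition. Lemma \ref{basic} (i) gives $(\mathrm{H}_0)$. Assume $(\mathrm{H}_k)$, and let $\LL$ be a constructible sheaf on $X$.

We first show that any $\alpha\in H^k_{\an}(X,\LL)$ is algebraic. By \cite[IX, 2.14]{SGA4}, the sheaf $\LL$ embeds in a finite sum $\bigoplus_i (p_i)_*\Z/m_i$, where the $p_i:Z_i\to X$ are finite. Apply $(*)$ to the image of $\alpha$ in $H^k_{\an}(Z_i,\Z/m_i)$ to get $Y_i\to Z_i$. Let $\pi:Y\to X$ be the disjoint union of the $Y_i$, and let $\M$ be the sheaf on $Y$ equal to $\Z/m_i$ on $Y_i$. The morphism $\LL\to\pi_*\M$ is injective, because the $Y_i\to Z_i$ are surjective. Hence the cone $C$ of $\LL\to\RR\pi_*\M$ has no cohomology in negative degrees. Using \eqref{push}, we get a commutative diagram with exact rows
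$$\begin{CD}
H^{k-1}_{\et}(X,C)@>>>H^k_{\et}(X,\LL)@>>>H^k_{\et}(Y,\M)@>>>H^k_{\et}(X,C)\\
@VVV @VVV @VVV @VVV\\
H^{k-1}_{\an}(X,C)@>>>H^k_{\an}(X,\LL)@>>>H^k_{\an}(Y,\M)@>>>H^k_{\an}(X,C).
\end{CD}$$
By $(\mathrm{H}_k)$, the first vertical arrow is bijective and the last one is injective. By the choice of $Y$, the image of $\alpha$ in $H^k_{\an}(Y,\M)$ comes from some $\beta\in H^k_{\et}(Y,\M)$. Then $\beta$ dies in $H^k_{\et}(X,C)$, so it lifts to a class $\gamma\in H^k_{\et}(X,\LL)$. The difference between $\alpha$ and the image of $\gamma$ comes from $H^{k-1}_{\an}(X,C)$, hence is algebraic. So $\alpha$ is algebraic. Thus $c^k$ is bijective for all constructible sheaves on $X$.

Now let $\xi$ be in the kernel of $c^{k+1}(\LL)$. Choose $m\geq 1$ killing $\LL$, and embed $\LL$ in an injective sheaf of $\Z/m$-modules. The latter is the filtered union of its constructible subsheaves, and cohomology commutes with this union \cite[IX, 2.9 and VII,~3.3]{SGA4}. So $\xi$ dies in $H^{k+1}_{\et}(X,\LL')$ for some constructible $\LL'\supset\LL$. It therefore lies in the subgroup
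$$\mathrm{Coker}\big[H^k_{\et}(X,\LL')\to H^k_{\et}(X,\LL'/\LL)\big]\subset H^{k+1}_{\et}(X,\LL).$$
As $c^k(\LL')$ and $c^k(\LL'/\LL)$ are bijective, $c^{k+1}(\LL)$ is injective on this subgroup. Hence $\xi=0$, and $(\mathrm{H}_{k+1})$ holds.
\end{proof}

\section{Killing ramification on proper coverings}
\label{secram}

This section is devoted to Proposition \ref{extend}, which will reduce the comparison theorem to its proper case.

\subsection{Normal crossings pairs}

We quote two classical results. The first is \cite[Th\'eor\`eme I.9]{Frisch} together with \cite[Bemerkung pp.~152--153]{BinExc}. The second is Hironaka's resolution theorem as extended by Temkin (see \cite{Tem08} and \cite[Theorem 3.1.5]{Tem11}).

\begin{thm}
\label{quoted}
\begin{enumerate}[(i)]
\item If $K$ is a semianalytic Stein compactum, the ring $\cO(K)$ is noetherian and excellent.
\item Let $V$ be an integral noetherian excellent scheme over $\mathbb{Q}$, and let $F\subsetneq V$ be closed. There is a proper birational morphism $V'\to V$, with $V'$ integral and regular, such that the inverse image of $F$ is the support of a strict normal crossings divisor.
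\end{enumerate}
\end{thm}

Fix $m\geq 1$ and a semianalytic Stein compactum $K$, and set $A:=\cO(K)$. An \textit{snc pair} $(\oY,Y)$ consists of an integral regular proper $A$-scheme $\oY$ and of the complement $j:Y\hookrightarrow\oY$ of a strict normal crossings divisor. We let $\cR^q_Y$ be the restriction to $K_{\oY}$ of the sheaf $\RR^q(j_U^{\an})_*\Z/m$.

\begin{lem}
\label{Kummer}
Let $(\oY,Y)$ be an snc pair. Then $\cR^0_Y=\Z/m$. Moreover, there exist an snc pair $(\oY',Y')$ and a proper surjective morphism $\pi:\oY'\to\oY$ with $Y'=\pi^{-1}(Y)$ such that the pull-back morphisms $(\pi^{\an})^{-1}\cR^q_Y\to\cR^q_{Y'}$ are zero for all $q>0$.
\end{lem}

\begin{proof}
Set $D:=\oY\setminus Y$. Cover $\oY$ by finitely many open subsets on which each component of $D$ has an equation. These equations form a finite set $T$ of rational functions on $\oY$.

Fix $x\in K_{\oY}$, and let $t_1,\dots,t_r\in T$ be local equations at $x$ of the components of $D$ through $x$. They are part of a regular system of parameters of $\cO_{\oY,x}$. By Lemma~\ref{basic}~(iii), the space $\oY_U^{\an}$ is a manifold near $x$, and the $t_i$ are part of a system of local coordinates. Near $x$, the subset $Y_U^{\an}$ is $\{t_1\cdots t_r\neq 0\}$. So $\bigoplus_q(\cR^q_Y)_x$ is the cohomology ring of a product of discs and of $r$ punctured discs: it is the exterior algebra over $\Z/m$ on the classes $\delta(t_i)$. In particular, $\cR^0_Y=\Z/m$.

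Normalize $\oY$ in a finite extension of its function field that contains an $m$-th root of each element of $T$. Apply Theorem \ref{quoted} (ii) to this finite $\oY$-scheme and to the inverse image of $D$, to get $(\oY',Y')$. Let $x'\in K_{\oY'}$ lie above $x$. The $t_i$ are $m$-th powers in $\cO_{\oY',x'}$, because this ring is normal. Hence the classes $\delta(t_i)$ pull back to zero in $(\cR^1_{Y'})_{x'}$, and so do their products in higher degrees.
\end{proof}

\subsection{Extending classes to a compactification}

We now iterate Lemma \ref{Kummer}.

\begin{prop}
\label{extend}
Let $Z$ be an affine $A$-scheme of finite type and let $\alpha\in H^k_{\an}(Z,\Z/m)$ with $k\geq 0$. There exist a proper surjective morphism $Y\to Z$ and an open immersion of $Y$ in a proper $A$-scheme $\oY$ such that $\alpha|_Y$ is the restriction of a class in $H^k_{\an}(\oY,\Z/m)$.
\end{prop}

\begin{proof}
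Treating the reduced irreducible components of $Z$ separately, we may assume that $Z$ is integral. Apply Theorem \ref{quoted} (ii) to the closure of $Z$ in a projective space over $A$ and to its boundary. This yields an snc pair $(\oY,Y)$ with $Y\to Z$ proper and surjective. The Leray spectral sequences of the maps $j_U^{\an}$ have as colimit
$$E_2^{p,q}=H^p(K_{\oY},\cR^q_Y)\implies H^{p+q}_{\an}(Y,\Z/m).$$
Let $H^k_{\an}(Y,\Z/m)=F^0\supset\dots\supset F^k$ be the associated filtration, whose graded pieces are the $E_\infty^{p,k-p}$. Since $\cR^0_Y=\Z/m$, the subgroup $F^k$ is the image of $H^k_{\an}(\oY,\Z/m)$.

Pull-back by a morphism $\pi$ as in Lemma \ref{Kummer} is zero on $E_2^{p,q}$ for $q>0$, hence also on $E_\infty^{p,q}$. It therefore sends $F^p$ into $F^{p+1}$ for $p<k$. After replacing $(\oY,Y)$ with $(\oY',Y')$ a total of $k$ times, we have $\alpha|_Y\in F^k$.
\end{proof}

\section{The comparison theorem}
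\label{seccomp}

We treat semianalytic compacta in \S\ref{parsemi}, and pass to the limit in \S\ref{pargen}.

\subsection{Semianalytic compacta}
\label{parsemi}

We apply Proposition \ref{criterion} twice.

\begin{thm}
\label{semi}
Let $K$ be a semianalytic Stein compactum, and let $\LL$ be a constructible sheaf on a scheme $X$ of finite type over $A:=\cO(K)$. Then $c^k(\LL)$ is bijective for all $k\geq 0$.
\end{thm}

\begin{proof}
\setcounter{Step}{0}
The ring $A$ is noetherian by Theorem \ref{quoted} (i), so Section \ref{seccrit} applies.

\begin{Step}
\label{t1}
The case where $X$ is proper over $A$.
\end{Step}

By \eqref{push} and Proposition \ref{criterion}, it suffices to check that $\Spec(A)$ satisfies $(*)$. Let $Z=\Spec(B)$ be finite over $A$ and fix $\alpha\in H^k_{\an}(Z,\Z/m)=H^k(K_Z,\Z/m)$. By Lemma~\ref{basic}~(ii), $K_Z$ is a Stein compactum with ring $B$.

If $k=0$, the level sets of the locally constant function $\alpha$ define idempotents of $B$, so $\alpha$ is algebraic. If $k\geq 1$, then $\alpha$ dies on a radical covering of $K_Z$, by Theorem \ref{kill} with $P=K_Z$. The first level of this covering is $K_{\Spec(B')}$ with $B'=B[t]/(t^m-g)$ for some $g\in B$. Its ring is $B'$ by Lemma \ref{basic} (ii). Continuing in this way, we see that the whole covering is $K_Y\to K_Z$ for a finite surjective morphism $Y\to Z$. The class $\alpha|_Y=0$ is algebraic.

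\begin{Step}
The case where $X$ is affine.
\end{Step}

A finite $X$-scheme $Z$ is affine. By Proposition \ref{extend}, a class in $H^k_{\an}(Z,\Z/m)$ extends to a proper $A$-scheme after pull-back by a proper surjective morphism. This extension is algebraic by Step \ref{t1}. So $X$ satisfies $(*)$, and Proposition \ref{criterion} applies.

\begin{Step}
The general case.
\end{Step}

By Mayer--Vietoris, if the theorem holds for two open subsets of $X$ and for their intersection, it holds for their union. Induction on the number of affine open subsets needed to cover $X$ proves it first for separated $X$, and then for all $X$.
\end{proof}

\subsection{Arbitrary compacta}
\label{pargen}

Let $S$ be a Stein space, and let $\LL$ be a torsion abelian \'etale sheaf on an $\cO(S)$-scheme $X$. In the terminology of \cite{Ben25}, a property of $X$ or $\LL$ holds \textit{interiorly} if $S$ is covered by open subsets $W$ such that it holds after base change to each $\cO(W)$. We assume that $X$ is interiorly of finite type.

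\begin{lem}
\label{reduction}
Let $K\subset S$ be a Stein compact subset.
\begin{enumerate}[(i)]
\item The semianalytic Stein compact neighborhoods of $K$ form a basis of neighborhoods of $K$.
\item If $K$ is semianalytic, then $X_{\cO(K)}$ is of finite presentation over $\cO(K)$. It is proper if $X$ is interiorly proper, and $\LL_{\cO(K)}$ is constructible if $\LL$ is interiorly constructible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U$ be a Stein open neighborhood of $K$. The holomorphically convex hull of $K$ in $U$ is compact; let $V$ be a relatively compact open neighborhood of it in~$U$. There are $f_1,\dots,f_r\in\cO(U)$ such that $\max_i|f_i|$ is $<1$ on $K$ and $>1$ on~$\partial V$. Then $\{x\in V\mid\max_i|f_i(x)|\leq 1\}$ is a semianalytic compact neighborhood of $K$. For $\rho>1$ close to $1$, its neighborhood $\{x\in V\mid\max_i|f_i(x)|<\rho\}$ is open and closed in the Stein space $\{x\in U\mid\max_i|f_i(x)|<\rho\}$, hence is Stein.

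(ii) By Lemma \ref{cut}, $K$ is covered by finitely many polyhedra $P_i$ such that the relevant properties hold over each $\cO(P_i)$. The $P_i$ are semianalytic and Stein, so these rings are noetherian. The morphism $\cO(K)\to\prod_i\cO(P_i)$ is flat: the sheaf of relations between finitely many elements of $\cO(K)$ is generated by finitely many sections over $K$, and these generate its sections over $P_i$ by \eqref{gen}. It is faithfully flat, as the generators of a proper ideal of $\cO(K)$ have a common zero in $K$, again by~\eqref{gen}. The assertions on $X$ follow by descent \cite[2.7.1]{EGA}.

Finally, a torsion sheaf on a noetherian scheme is constructible if and only if its ascending chains of subsheaves are stationary \cite[IX, 2.9]{SGA4}. This condition descends along surjective morphisms, which proves the assertion on $\LL$.
\end{proof}

The next statement is \cite[Theorem 5.1]{Ben25}. It contains Theorem \ref{th1}.

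\begin{thm}
\label{main}
Let $K$ be a Stein compact subset of a Stein space $S$, and let $\LL$ be a torsion abelian \'etale sheaf on an $\cO(S)$-scheme $X$ that is interiorly of finite type. If $\LL$ is interiorly constructible, or if $X$ is interiorly proper, then the natural map
\begin{equation}
\label{final}
\colim_{U}H^k_{\et}(X_{\cO(U)},\LL_{\cO(U)})\to\colim_{U}H^k((X_{\cO(U)})^{\an},\LL^{\an}),
\end{equation}
where $U$ ranges over the Stein open neighborhoods of $K$, is bijective for all $k\geq 0$.
\end{thm}

\begin{proof}
By Lemma \ref{reduction} (i), the map \eqref{final} is the filtered colimit of the same maps for the semianalytic Stein compact neighborhoods of $K$. We may thus assume that $K$ is semianalytic. Let $K'$ be a semianalytic Stein compact neighborhood of $K$, and restrict to $U\subset K'$. By Lemma \ref{reduction} (ii), the scheme $X_{\cO(K')}$ is of finite presentation, and either $\LL_{\cO(K')}$ is constructible or $X_{\cO(K')}$ is proper.

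In the first case, \eqref{final} is the map $c^k(\LL_{\cO(K)})$, which is bijective by Theorem \ref{semi}. In the second case, it reads
$$H^k_{\et}(X_{\cO(K)},\LL_{\cO(K)})\to H^k(K_X,\LL^{\an}),$$
where the inverse image $K_X$ of $K$ is compact. Both sides commute with filtered colimits of sheaves. As $\LL_{\cO(K')}$ is the filtered union of its constructible subsheaves, we are reduced to the first case.
\end{proof}

\end{document}
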